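# The integrable nonlocal nonlinear Schrödinger equation with two plane waves at infinity: long-time asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $iq_t+q_{xx}+2\sigma q^2\bar q(-x,t)=0$, $\sigma=\pm1$, with initial data equal to arbitrary nonzero plane waves $A_\pm e^{2iB_\pm x}$ for large $\pm x$. If $B_++B_-\neq0$, the half-plane $t>0$ splits into infinitely many sectors. In each of them the solution approaches a ratio of two explicit series and does not decay. No assumption on the spectral functions is needed. If $B_++B_-=0$, the asymptotics is governed by a hyperelliptic curve of genus at most four, which we obtain from a variational problem. The latter result is proved, under a nondegeneracy condition, for the unreduced AKNS system with arbitrary algebro-geometric backgrounds.

## 1. Introduction

The nonlocal nonlinear Schrödinger (NNLS) equation of Ablowitz and Musslimani [2],
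$$iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\qquad\sigma=\pm1,\tag{1.1}$$
is the reduction $r(x,t)=-\sigma\bar q(-x,t)$ of the AKNS system
$$iq_t+q_{xx}-2q^2r=0,\qquad ir_t-r_{xx}+2r^2q=0.\tag{1.2}$$
A basic question for such an equation is what a step between two plane waves turns into. We therefore take smooth initial data with
$$q_0(x)=A_\pm e^{2iB_\pm x}\quad\text{for }\pm x\ge x_0,\qquad A_\pm\in\mathbb C,\quad B_\pm\in\mathbb R.\tag{1.3}$$

For the local reductions $r=\pm\bar q$ this question has been studied by the nonlinear steepest descent method [10, 11]. See [7, 9] for the focusing equation, [16] for the defocusing one, and [13, 18] for recent work on finite-gap backgrounds.

For (1.1) the literature deals with special values of the parameters. Rybalko and Shepelsky treated decaying data [22] and the case $A_-=B_+=0$ [23]. The case $B_\pm=0$, $A_-=\pm A_+$ is the subject of [1, 8, 24]. Our starting point is the paper of Rybalko, Shepelsky and Tian [26], where $A_-=0$ and $B_+\ne0$. Assuming a particular arrangement of the zeros of the spectral functions and of the winding of their argument, they found finitely many sectors, carrying decay, a plane wave or an elementary periodic wave. For the unreduced system, small decaying data are treated in [19].

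We consider (1.3) with $A_+A_-\neq0$. At both infinities the product $q_0r_0$ is a multiple of $e^{2i\beta x}$, where
$$\beta=B_++B_-.$$
For $\beta\ne0$ the exponentials do not evolve into plane waves, and the spectral functions have infinitely many real poles. For $\beta=0$ there are four branch points. They need not be symmetric about the real axis, so this axis is no longer part of the steepest descent contour. The outcome is as follows.

**Proposition 1.1 (Rough asymptotics).** *Let $q$ solve (1.1), (1.3) with $A_+A_-\ne0$, continued past possible singularities as in Section 2.3, and let $\xi=x/4t$.*

1. *If $\beta\neq0$, then for all $\xi$ outside a discrete set*
$$q(x,t)=2i\,\frac{\tau_{n+1}(x,t)}{\tau_n(x,t)}+O(t^{-1/2}\log t)$$
*away from the zeros of $\tau_n$. Here $n=n(\xi)\in\mathbb Z$, and $\tau_l$ is the series (3.6).*
2. *Let $\beta=0$ and $a^2=\sigma A_+\bar A_-$, and let the four points $-B_+\pm ia$, $B_+\pm i\bar a$ be distinct. For each $|\xi|>B_+-|\operatorname{Im}a|$ there are a number $\gamma(\xi)\in\mathbb R$ and a curve $X_\xi$ of genus at most four, determined by $\xi$, $a$ and $B_+$. Under Assumption N of Section 4, the translates of $e^{2\gamma t}q$ along the ray converge, along subsequences, to algebro-geometric solutions whose spectral curve has normalization $X_\xi$.*

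The precise statements are Theorems 3.2 and 4.4. They allow any discrete spectrum and any winding. Assumption N concerns only multiple critical points of the phase function and common branch points, and is void when there are none. Theorem 4.4 gives no rate of convergence.

Section 2 sets up the Riemann–Hilbert (RH) problem. Sections 3 and 4 treat the two cases, and Section 5 lists what remains open. Two proofs from Section 4 are deferred to the appendices.

**Notations.** $X^{(j)}$ is the $j$-th column of $X$, $\sigma_3=\operatorname{diag}(1,-1)$, and $\mathbb C^\pm$ are the open half-planes. We put
$$k_0=-\xi,\qquad\theta=4\xi k+2k^2,\qquad\Theta=kx+2k^2t=t\theta.$$
The *small-norm theorem* is the following standard fact. An RH problem with jump $I+O(\epsilon)$ in $L^1\cap L^\infty$, with $\epsilon$ small, has a solution $I+E_1/k+\dots$, and $E_1=O(\epsilon)$.

## 2. Inverse scattering transform and the Riemann–Hilbert problem

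### 2.1. Eigenfunctions

The Lax pair of (1.2) is
$$\Phi_x=(-ik\sigma_3+U)\Phi,\qquad\Phi_t=\big(-2ik^2\sigma_3+2kU+i\sigma_3(U_x-qrI)\big)\Phi,\qquad U=\begin{pmatrix}0&q\\r&0\end{pmatrix}.\tag{2.1}$$
We introduce solutions $\varphi_\pm(x,k)$ of the first equation at $t=0$ for two classes of data.

**Case I:** *data (1.3) for (1.1), with $A_+A_-\ne0$ and $\beta\neq0$.* For $\pm x\ge x_0$ put $\mu=(k+B_\pm)/\beta$ and
$$\mathsf F(\mu)=\sum_{j\ge0}\frac{(-q_0r_0/4\beta^2)^j}{j!\,\mu(\mu+1)\cdots(\mu+j-1)},\qquad
\varphi_\pm=\begin{pmatrix}\mathsf F(1-\mu)&\dfrac{q_0\mathsf F(1+\mu)}{2i\beta\mu}\\[2mm]\dfrac{r_0\mathsf F(2-\mu)}{2i\beta(1-\mu)}&\mathsf F(\mu)\end{pmatrix}e^{-ikx\sigma_3}.$$
Series of this type go back to Gasymov [12]. The equation is checked by comparing powers of $e^{2i\beta x}$. The determinant is a power series in $e^{2i\beta x}$ that does not depend on $x$, so it equals its constant term $1$.

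The poles of $\varphi_\pm$ are simple and fill the lattice $Z_\pm=-B_\pm+\beta\mathbb Z$. Put $\varkappa_\pm=-\sigma A_\pm\bar A_\mp/4\beta^2$. For $j\geq0$ we give the points of $Z_\pm$ charges $\varepsilon_z$ and norming constants $c_z$:
$$\begin{aligned}z&=-B_\pm-j\beta:&\varepsilon_z&=1,&c_z&=\frac{A_\pm\varkappa_\pm^j}{2i\,(j!)^2},\\
z&=B_\mp+j\beta:&\varepsilon_z&=-1,&c_z&=\frac{\sigma\bar A_\mp\varkappa_\pm^j}{2i\,(j!)^2}.\end{aligned}\tag{2.2}$$
The residue of one column is a series solution of the same form as the other column. Comparing lowest terms gives
$$\operatorname*{Res}_z\varphi_\pm^{(2)}=c_z\varphi_\pm^{(1)}(z)\ \text{ if }\varepsilon_z=1,\qquad\operatorname*{Res}_z\varphi_\pm^{(1)}=c_z\varphi_\pm^{(2)}(z)\ \text{ if }\varepsilon_z=-1.\tag{2.3}$$
In Case I, all estimates for large $k$ are understood at distance at least $|\beta|/10$ from $Z_+\cup Z_-$. There $\varphi_\pm e^{ikx\sigma_3}=I+O(1/k)$ at $x=\pm x_0$.

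**Case II:** *algebro-geometric backgrounds for (1.2).* Here $q_0,r_0$ are bounded with all their derivatives, and no reduction is imposed. We assume that on $\pm x\geq x_0$ there is a traceless matrix polynomial $L_\pm=k^{N_\pm}\sigma_3+\dots$, with bounded coefficients, such that
$$\partial_xL_\pm=[-ik\sigma_3+U,L_\pm].$$
Then $L_\pm^2=R_\pm(k)I$ for a polynomial $R_\pm$, and $y^2=R_\pm$ is called the spectral curve. The data (1.3) with $\beta=0$ belong to this class, with
$$L_\pm=(k+B_\pm)\sigma_3+iU,\qquad R_\pm=(k+B_\pm)^2+\sigma A_\pm\bar A_\mp.$$
For large $|k|$, let $\varphi_\pm$ be a solution of determinant $1$, holomorphic in $k$, whose columns are eigenvectors of $L_\pm$ and for which $\varphi_\pm e^{ikx\sigma_3}=I+O(1/k)$ at $x=\pm x_0$.

Continuing $L_\pm$ to $x=0$ by its differential equation gives an entire matrix $\Lambda_\pm(k)$ with $\Lambda_\pm^2=R_\pm I$.

### 2.2. Scattering data

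In both cases, continue $\varphi_\pm$ to all $x$ and put $\Phi_\pm(k)=\varphi_\pm(0,k)$. Define
$$\Phi_*=(\Phi_-^{(1)},\Phi_+^{(2)})\ \text{ in }\overline{\mathbb C^+},\qquad\Phi_*=(\Phi_+^{(1)},\Phi_-^{(2)})\ \text{ in }\overline{\mathbb C^-}.$$
The Volterra equations on $[-x_0,x_0]$ give
$$\Phi_\pm=O(e^{C|\operatorname{Im}k|}),\qquad\Phi_*=I+O(1/k).\tag{2.4}$$
The spectral functions are defined by
$$\Phi_-=\Phi_+\begin{pmatrix}a_1&b_2\\b_1&a_2\end{pmatrix},\qquad r_1=\frac{b_1}{a_1},\qquad r_2=-\frac{b_2}{a_2}.$$
Thus $1+r_1r_2=1/(a_1a_2)$. Also $a_1=1+O(1/k)$ in $\overline{\mathbb C^+}$ and $a_2=1+O(1/k)$ in $\overline{\mathbb C^-}$. In Case I all these functions are meromorphic in $\mathbb C$.

### 2.3. Basic Riemann–Hilbert problem

Following Zhou [30] and Bilman and Miller [6], we use a formulation in which the zeros of $a_j$ do not appear.

**Basic RH problem.** Given $(x,t)$, find an entire matrix $T(k)$ with $\det T=1$ such that $M=T\Phi_*e^{i\Theta\sigma_3}$ is bounded for large $k$ and tends to $I$ as $k\to+i\infty$.

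The solution is unique by Liouville's theorem. We put
$$q=2i\lim_{k\to+i\infty}kM_{12},\qquad r=-2i\lim_{k\to+i\infty}kM_{21}.\tag{2.5}$$

**Proposition 2.1.** *Let $(q,r)$ be a classical solution with the given data, with $q,r,q_x,r_x$ bounded on $\mathbb R\times[0,t]$. Then the solution $T(x,t,k)$ of (2.1) with $T(0,0,k)=I$ solves the basic problem, and (2.5) holds.*

*Proof.* Let $\operatorname{Im}k\ge\kappa$ with $\kappa$ large. By contraction, the equation
$$m(x)=-\int_x^\infty e^{2ik(y-x)}(q-rm^2)(y)\,dy$$
has a solution with $|m|\le1$. Integration by parts gives $2ikm=q+O(1/\operatorname{Im}k)$.

The vector $(m,1)^T$ is proportional to a solution of the $x$-equation that decays at $+\infty$. Since Wronskians are constant, every solution bounded at $+\infty$ is a multiple of this one. At $t=0$ it is therefore a multiple of $\varphi_+^{(2)}$. In Case I this is immediate. In Case II the decaying solution is an eigenvector of $L_+$, because $L_+$ preserves bounded solutions, and it is the second one because $m=O(1/k)$.

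The $t$-equation has bounded coefficients, so $\psi=T\Phi_+^{(2)}$ stays proportional to $(m,1)^T$. Hence
$$\partial_x\log\psi_2=ik+O(1/k),\qquad\partial_t\log\psi_2=2ik^2+O(1/\operatorname{Im}k),$$
and $M^{(2)}=(m,1)^T(1+O(1/\operatorname{Im}k))$. The other three columns are treated in the same way.

For real $k$ the matrix $T$ is bounded. Indeed, the substitution $\Phi=(I+\sigma_3U/2ik)\tilde\Phi$ turns the coefficient of the $t$-equation into $-2ik^2\sigma_3+O(1)$. The Phragmén–Lindelöf theorem now bounds $M$ in the half-strips $0\le\pm\operatorname{Im}k\le\kappa$. In Case I one first cancels the poles by the factor $\sin(\pi(k+B_\pm)/\beta)$. ∎

Such a classical solution exists for a short time, by contraction in the modulation spaces $M^s_{\infty,1}$ (cf. [3]), but it may blow up. As in [25], we continue it by the RH problem: from now on $(q,r)$ is defined by (2.5) wherever the basic problem is solvable. For a global classical solution, our theorems describe that solution itself.

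## 3. Long-time asymptotics in Case I

### 3.1. Deformation of the problem

Let $\Xi$ consist of all numbers $-\operatorname{Re}k$, where $k$ is a point of $Z_+\cup Z_-$, a zero of $a_1$ in $\overline{\mathbb C^+}$, or a zero of $a_2$ in $\overline{\mathbb C^-}$. This set has no finite accumulation point. Let $\xi$ range over a compact set $K\subset\mathbb R\setminus\Xi$. All estimates below are uniform on $K$.

We put the scalar problem on the *vertical* line through $k_0$. With the logarithms that vanish at infinity, set
$$\delta(k)=\exp\frac1{2\pi i}\left(\int_{k_0}^{k_0+i\infty}\frac{\log a_1(s)}{s-k}ds-\int_{k_0-i\infty}^{k_0}\frac{\log a_2(s)}{s-k}ds\right).\tag{3.1}$$
Choose $n\in\mathbb Z$ so that
$$\nu=\frac{\log a_1(k_0)+\log a_2(k_0)}{2\pi}+in\quad\text{satisfies}\quad|\operatorname{Im}\nu|\le\frac12,\tag{3.2}$$
and put $\tilde\delta=(k-k_0)^{-n}\delta$. Then $k^n\tilde\delta\to1$ at infinity. To the right of $k_0$,
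$$\tilde\delta(k)=\delta_0(k-k_0)^{i\nu}\big(1+O(|k-k_0|\log|k-k_0|)\big),\qquad\delta_0\neq0.\tag{3.3}$$

Fix a small $\rho>0$. Let $\Sigma$ consist of four curves that leave $k_0$ along the diagonals and, from distance $2\rho$ on, continue vertically to infinity. They bound a right region, a left region and two thin half-strips. Define
$$F=\begin{cases}\Phi_+\tilde\delta^{-\sigma_3}&\text{in the right region},\\
\Phi_-\tilde\delta^{-\sigma_3}&\text{in the left region},\\
(\Phi_-^{(1)}/a_1,\ \Phi_+^{(2)})\,\tilde\delta^{-\sigma_3}&\text{in the upper half-strip},\\
(\Phi_+^{(1)},\ \Phi_-^{(2)}/a_2)\,\tilde\delta^{-\sigma_3}&\text{in the lower half-strip}.\end{cases}\tag{3.4}$$
In the half-strips, and in the jumps below, $\tilde\delta$ denotes the analytic continuation from the right. The half-strips contain no zeros of the respective $a_j$, which is why the discrete spectrum plays no further role.

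The matrix $\hat M=TFe^{i\Theta\sigma_3}$ has the following jumps. We list them for the first to the fourth quadrant of $k-k_0$, crossing $\Sigma$ in the direction from the lower half-strip towards the upper one:
$$\begin{pmatrix}1&0\\r_1\tilde\delta^{-2}e^{2i\Theta}&1\end{pmatrix},\quad
\begin{pmatrix}1&\frac{r_2\tilde\delta^2e^{-2i\Theta}}{1+r_1r_2}\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\\frac{r_1\tilde\delta^{-2}e^{2i\Theta}}{1+r_1r_2}&1\end{pmatrix},\quad
\begin{pmatrix}1&r_2\tilde\delta^2e^{-2i\Theta}\\0&1\end{pmatrix}.\tag{3.5}$$
By (2.4), for large $t$ they are $I+O(e^{-ct|\operatorname{Im}k|})$ outside the disc $|k-k_0|<\rho$.

The poles of $\hat M$ lie in
$$Z'_\xi=\{z\in Z_+:z>k_0\}\cup\{z\in Z_-:z<k_0\}.$$
There $\hat M$ satisfies (2.3) with $c_z$ replaced by the weight
$$w_z=c_z\big(\tilde\delta(z)e^{-i\Theta(z)}\big)^{2\varepsilon_z}.$$
At infinity, $\hat M$ is normalized by $\hat Mk^{-n\sigma_3}\to I$.

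### 3.2. The model problems

We use the parabolic cylinder solution $m(\zeta)$ of [15]; see [22, Section 3.3 and Appendix A]. Its jumps lie on the diagonals and are given by (3.5), with $r_j$, $\tilde\delta$, $e^{2i\Theta}$ replaced by $r_j(k_0)$, $\zeta^{i\nu}$, $e^{i\zeta^2/2}$. The matrix $m\zeta^{i\nu\sigma_3}$ is bounded near $0$, and
$$m=I+\frac1\zeta\begin{pmatrix}0&m_{12}\\m_{21}&0\end{pmatrix}+O(\zeta^{-2}),\qquad
m_{12}=\frac{\sqrt{2\pi}\,e^{-\frac{\pi\nu}2-\frac{i\pi}4}}{r_1(k_0)\Gamma(-i\nu)},\quad
m_{21}=\frac{\sqrt{2\pi}\,e^{-\frac{\pi\nu}2-\frac{3i\pi}4}}{r_2(k_0)\Gamma(i\nu)}.$$
The explicit formulas are analytic in the parameters for $|\operatorname{Im}\nu|<1$, and are read as limits when $r_1r_2=0$.

Put $d=\delta_0e^{2it\xi^2}(8t)^{-i\nu/2}$. We regard $k_0$ as one more pole, with
$$(\varepsilon_{k_0},w_{k_0})=\begin{cases}(1,\ d^2m_{12}/\sqrt{8t}),&\operatorname{Im}\nu\ge0,\\(-1,\ d^{-2}m_{21}/\sqrt{8t}),&\operatorname{Im}\nu<0.\end{cases}$$
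Its weight is $O(t^{-1/2+|\operatorname{Im}\nu|})$, hence bounded. With $Z_\xi=Z'_\xi\cup\{k_0\}$, define
$$\tau_l=\sum_SW(S),\qquad W(S)=\prod_{z\in S}w_z\prod_{\substack{z,z'\in S\\z<z'}}(z-z')^{2\varepsilon_z\varepsilon_{z'}},\tag{3.6}$$
where $S$ runs over the finite subsets of $Z_\xi$ of total charge $l$. These are infinite versions of the soliton tau functions [17]. Let $\tau_l^\pm(k)$ be the same sum with the additional factor $\prod_{z\in S}(k-z)^{\pm\varepsilon_z}$.

**Proposition 3.1.** *These series converge absolutely, uniformly for $\xi\in K$ and $t\geq1$. If $\tau_n\neq0$, then*
$$N(k)=\frac1{\tau_n}\begin{pmatrix}\tau_n^+&\tau_{n+1}^-\\\tau_{n-1}^+&\tau_n^-\end{pmatrix}$$
*satisfies the residue conditions with weights $w_z$ on $Z_\xi$, and $\det N=1$. As $k\to\infty$,*
$$Nk^{-n\sigma_3}\to I,\qquad k^{n+1}N_{12}\to\tau_{n+1}/\tau_n.$$

*Proof.* Let $l\ge0$; for $l<0$ exchange the two charges. The product over pairs is the square of a Cauchy–Vandermonde determinant. Its rows are indexed by the positively charged $z\in S$. They consist of $1,z,\dots,z^{l-1}$ and of $(z-z')^{-1}$ for the negatively charged $z'\in S$. The points of $Z_\xi$ are uniformly separated, so Hadamard's inequality gives
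$$|W(S)|\le\prod_{z\in S}C(1+|z|)^{2|l|}|w_z|.$$
This is summable by (2.2). For large $k$ away from $Z_\xi$ we have $|1-z/k|^{\pm1}\le C(1+|z|)$, so the limits follow by dominated convergence.

Let $\varepsilon_z=1$. Only the sets $S=S'\cup\{z\}$ contribute to the residue of $\tau_{l+1}^-$ at $z$. Hence
$$\operatorname*{Res}_z\tau_{l+1}^-=w_z\sum_{S'\not\ni z}W(S')\prod_{z'\in S'}(z-z')^{\varepsilon_{z'}}=w_z\tau_l^+(z).$$
Likewise $\operatorname{Res}_z\tau_l^+=w_z\tau_{l+1}^-(z)$ if $\varepsilon_z=-1$. These are the residue conditions. They imply that $\det N$ is entire, so it equals $1$. ∎

### 3.3. The asymptotic formula

**Theorem 3.2 (Case I).** *Let $A_+A_-\neq0$ and $B_++B_-\neq0$. For every compact $K\subset\mathbb R\setminus\Xi$ and every $\eta>0$ there are $t_0$ and $C$ with the following property. If $t\ge t_0$, $x/4t\in K$ and $|\tau_n|\ge\eta$, then the basic RH problem is solvable and*
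$$\Big|q(x,t)-2i\frac{\tau_{n+1}}{\tau_n}\Big|\le Ct^{-1/2}\log t.$$

*Proof.* **Step 1.** We first solve the jumps near $k_0$ exactly. Put $\zeta=\sqrt{8t}\,(k-k_0)$, and look for a matrix
$$m_{\rm loc}=d^{\sigma_3}E_0(\zeta)m(\zeta)d^{-\sigma_3}$$
with the jumps (3.5) in $|k-k_0|<2\rho$. By (3.3), the jump required of $E_0$ is $I+O(t^{-1/2}\log t\;e^{-c|\zeta|^2})$. The powers $\zeta^{\pm2i\nu}$ at the origin cancel against those of $m$, and $d$ does not enter.

The small-norm theorem gives $E_0$, and $E_0=I+O(t^{-1}\log t)$ on $|k-k_0|=\rho$. Since $d^{\pm2}=O(t^{1/2})$, on this circle
$$m_{\rm loc}=H+O(t^{-1/2}\log t).$$
Here $H$ is unit triangular with off-diagonal entry $w_{k_0}/(k-k_0)$. It is upper triangular if $\varepsilon_{k_0}=1$ and lower triangular otherwise.

**Step 2.** By the residue condition at $k_0$, the matrix $NH^{-1}$ is holomorphic in the disc. We seek $\hat M$ in the form $E\,NH^{-1}m_{\rm loc}$ for $|k-k_0|<\rho$ and $E\,N$ elsewhere.

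If $|\tau_n|\geq\eta$, then $N^{\pm1}=O((1+|k|)^{|n|})$ on the circle and on the part of $\Sigma$ outside it. So the jump of $E$ is $I+O(t^{-1/2}\log t)$ in $L^1\cap L^\infty$. Hence $E=I+E_1/k+\dots$ exists for large $t$, with $E_1=O(t^{-1/2}\log t)$.

**Step 3.** Put $T=\hat Me^{-i\Theta\sigma_3}F^{-1}$. It has no jumps, and the residue conditions remove its poles. Its singularity at $k_0$ is removable, because the factors $(k-k_0)^{i\nu\sigma_3}$ cancel. Thus $T$ is entire and $\det T=1$.

By (2.4) and (3.4), for large $t$ the matrix $M$ equals $\hat M\tilde\delta^{\sigma_3}$ times a bounded triangular matrix. The diagonal of that factor tends to $I$, and its off-diagonal entry decays exponentially as $k\to+i\infty$. So $T$ solves the basic problem, and (2.5) gives
$$q=2i\tau_{n+1}/\tau_n+2i(E_1)_{12}.\qquad∎$$

**Remark 3.3 (The excluded set is small, and there is no decay).** For bounded $y$, replacing $x$ by $x+y$ amounts, up to $o(1)$, to multiplying each $w_z$ by $e^{-2i\varepsilon_zzy}$. The resulting entire functions $\tau_l(y)$ lie in a compact family. None of its members vanishes identically, for the following reason.

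Let $\beta>0$; the other sign is symmetric. Omit $k_0$ if its weight is zero. A set of charge $l$ with the lowest frequency in $y$ consists of the rightmost positive charges and the leftmost negative ones. Adding the next pair changes the frequency by a nonzero amount, and these amounts strictly increase. So the lowest frequency occurs exactly once.

It follows that, for large $t$, the part of any unit $x$-interval on which $|\tau_n|<\eta$ has measure tending to $0$ with $\eta$. The same holds for $\tau_{n+1}$. In contrast with [26], there is therefore no sector in which $q$ decays.

**Remark 3.4.** Each time $k_0$ crosses a point of $Z_+\cup Z_-$, a pole enters or leaves $Z_\xi$, so there are infinitely many sectors. If one formally sets $A_-=0$, only the poles $\pm B_+$ survive in (2.2). The ratios
$$2iw_z\qquad\text{and}\qquad\frac{2iw_z}{1+w_zw_{z'}/(z-z')^2}$$
are then the plane wave and the periodic wave of [26].

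## 4. Long-time asymptotics in Case II

### 4.1. The phase function

Let $\mathcal E_\pm$ be the set of zeros of odd order of $R_\pm$, and let $\mathcal E=\mathcal E_+\cup\mathcal E_-$. We assume $\mathcal E_+\ne\mathcal E_-$.

Let $Y=Y_+\sqcup Y_-$ be the four-sheeted covering of $\mathbb C\setminus\mathcal E$ formed by the Riemann surfaces of $\sqrt{R_\pm}$. Each point of $Y_\pm$ carries an eigenline of $\Lambda_\pm$. Near infinity, let $s_1,\dots,s_4$ be the sheets that carry
$$\Phi_+^{(2)},\quad\Phi_-^{(1)},\quad\Phi_-^{(2)},\quad\Phi_+^{(1)}.$$

The lines on two different sheets do not coincide identically. Otherwise, continuation around a point that lies in only one of $\mathcal E_\pm$ would identify the two eigenlines of one matrix. In particular, the entire function
$$\Delta(k)=\det[\Lambda_+,\Lambda_-],$$
which vanishes exactly where $\Lambda_\pm$ have a common eigenvector, is not identically zero.

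**Proposition 4.1.** *For every $\xi\in\mathbb R$ there are a rational function $Q=Q_\xi$, a continuous function $u\ge0$ on $\mathbb C$, and a continuous section $s$ of $Y$ over $\{u>0\}\setminus\mathcal E$, with the following properties.*

- *(a) $Q=16(k+\xi)^2+O(1/k)$ at infinity. Its finite poles are simple and lie in $\mathcal E$.*
- *(b) Near each point where $Q\neq0,\infty$, we have $u=|\operatorname{Im}g|$ for a primitive $g$ of $\sqrt Q$.*
- *(c) The section $s$ changes sheet across every arc of $\Gamma=\{u=0\}$.*
- *(d) Near infinity $u=|\operatorname{Im}g|$, where $g=\theta+i\gamma+O(1/k)$ and $\gamma\in\mathbb R$. In the sector of $\{u>0\}$ asymptotic to the $j$-th quadrant of $k-k_0$, we have $s=s_j$.*

*The function $Q$ is uniquely determined by $\xi$ and $\mathcal E_\pm$. It has a pole unless $\mathcal E_+$ lies in $\operatorname{Re}k\le k_0$ and $\mathcal E_-$ lies in $\operatorname{Re}k\ge k_0$.*

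The proof is in Appendix A. Extremal problems for such contours go back to Stahl [28]; see also [4, 5]. We minimize over maps into a tree, a device used for quadratic differentials by Wolf [29] and by Gupta and Wolf [14].

When $Q$ has a pole, let $X_\xi$ be the Riemann surface of $\sqrt Q$. It has at most $2|\mathcal E|+2$ branch points, so its genus is at most $|\mathcal E|$.

The germ of $u$ determines $g$ in (b) up to sign and a real constant, so (b) continues along paths. Consequently, at a point of $\Gamma$ where $Q$ has order $m-2$, with $m\geq1$, there is a coordinate $\zeta$ in which
$$u=|\operatorname{Im}\zeta^{m/2}|.\tag{4.1}$$
The function $u$ is harmonic off $\Gamma$, so the poles of $Q$ lie on $\Gamma$. When there is a pole, $Q$ therefore determines $u$ and $\gamma$. For $k\notin\Gamma$ we write $\ell(k)$ for the line carried by $s(k)$.

**Assumption N.** $R_+R_-\Delta\ne0$ at the multiple zeros of $Q_\xi$ that lie on $\Gamma$, and every point of $\mathcal E_+\cap\mathcal E_-$ is a pole of $Q_\xi$.

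### 4.2. Parametrices

Fix $\xi$ satisfying Assumption N, and a sequence $t_n\to\infty$. We pass to subsequences without changing notation.

A *chart* is a triple $(v,v',g)$, holomorphic on a small disc, with $\det(v,v')\neq0$, of one of two kinds:

- Off $\Gamma$, the vector $v$ spans $\ell$, and $\operatorname{Im}g=u$.
- At an arc of $\Gamma$, the same holds on one side, and $v'$ spans $\ell$ on the other side.

Charts exist outside a discrete set. We call a sequence $P_n$ of invertible matrix functions *tame with limit $L$* if, locally uniformly in charts covering the complement of a discrete set, the matrices
$$G_n=P_n\,(v,v')\,e^{-it_ng\sigma_3}$$
and their inverses are bounded, and $g'G_n\sigma_3G_n^{-1}\to L$.

This does not depend on the chart. Adding a multiple of $v$ to $v'$ off $\Gamma$ multiplies $G_n$ by $I+o(1)$. Exchanging the sides of an arc exchanges the columns and reverses the sign of $g$. Thus $L$ is single-valued, and $L^2=QI$.

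**Proposition 4.2.** *Every point of $\mathbb C$ has a neighborhood on which, along a subsequence, there is a tame sequence of holomorphic invertible matrices with meromorphic limit.*

This is proved in Appendix B, without special functions.

**Proposition 4.3.** *The same is true on every disc.*

*Proof.* Cover a larger closed disc by finitely many such neighborhoods, with sequences $P_{\alpha,n}$. The matrices $P_{\alpha,n}P_{\alpha',n}^{-1}$ are locally bounded on the overlaps, by tameness and the maximum principle. Along a subsequence they converge to the transition functions of a holomorphic vector bundle.

Such a bundle on a disc is trivial. Multiplying the $P_{\alpha,n}$ on the left by fixed holomorphic matrices, we may therefore assume $P_{\alpha,n}P_{\alpha',n}^{-1}\to I$.

With a partition of unity, put $\tilde P_n=\sum\chi_\alpha P_{\alpha,n}$. Then
$$\tilde P_n=(I+o(1))P_{\alpha,n},\qquad W_n=\bar\partial\tilde P_n\,\tilde P_n^{-1}\to0$$
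uniformly. Solve $\bar\partial S_n=-S_nW_n$ by a Neumann series, with $S_n=I+o(1)$, and take $P_n=S_n\tilde P_n$. ∎

### 4.3. The asymptotic theorem

**Theorem 4.4 (Case II).** *Let $\mathcal E_+\ne\mathcal E_-$, let $Q_\xi$ have a pole, and let Assumption N hold. Then every sequence $t_n\to\infty$ has a subsequence along which*
$$e^{2\gamma t_n}q(4\xi t_n+x',t_n+t')\to q_*(x',t'),\qquad e^{-2\gamma t_n}r(4\xi t_n+x',t_n+t')\to r_*(x',t').$$
*Here $(q_*,r_*)$ is a meromorphic algebro-geometric solution of (1.2). Its spectral curve is $y^2=p(k)^2Q_\xi(k)$ for some polynomial $p$.*

*The convergence is uniform on compact subsets of $\mathbb R^2\setminus\mathcal D$, where $\mathcal D$ is an analytic set that meets each line $t'=\mathrm{const}$ in a discrete set. On these compact sets the basic problem is solvable for large $n$.*

*Proof.* **Step 1.** Take $\varrho$ large. Define $\delta$ by (3.1), integrating only over $|s-k_0|>\varrho$. For $|k-k_0|>\frac32\varrho$, define $F$ by (3.4) with $\tilde\delta=\delta$ and with the half-strips $|\operatorname{Re}k-k_0|<1$. Let $P_n$ and $L$ be given by Proposition 4.3 on $|k-k_0|<3\varrho$, and let $\mathcal C$ be the circle $|k-k_0|=2\varrho$.

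By (d), the columns of $F$, suitably ordered, form charts on each of the four regions. So $G_n=P_nFe^{it_ng\sigma_3}$ converges near $\mathcal C$, along a subsequence, to an invertible matrix $G$. The jumps of $G_n$ tend to $I$, so $G$ is holomorphic. Moreover,
$$L=-g'G\sigma_3G^{-1}\quad\text{near }\mathcal C.\tag{4.2}$$
The winding number of $\det G=\lim\det P_n$ is zero.

Put $\vartheta=kx'+2k^2t'$ and consider the factorization problem
$$N=Z\,Ge^{i\vartheta\sigma_3}\quad\text{on }\mathcal C.\tag{4.3}$$
Here $Z$ is holomorphic and invertible inside $\mathcal C$, $N$ is so outside, and $N(\infty)=I$. The problem is solvable off the zero set $\mathcal D$ of an entire function of $(x',t')$, and the solution is meromorphic in $(x',t')$ (cf. [27]).

**Step 2.** We show that $\mathcal D$ contains no line $t'=\mathrm{const}$. Suppose it does. Then on an open set of $x'$ the partial indices of (4.3) are constant and equal to $\pm\kappa$ with $\kappa\ge1$.

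Let $V_j$ be the space of rows $\psi=zG$, with $z$ holomorphic inside $\mathcal C$, such that $\psi e^{i\vartheta\sigma_3}$ extends holomorphically outside $\mathcal C$ and is $O(k^j)$. The space $V_{-\kappa}$ is spanned by one row $\psi$, which we may take holomorphic in $x'$. Since $1-\kappa<\kappa$, the space $V_{1-\kappa}$ is spanned by $\psi$ and $k\psi$. It contains $\partial_{x'}\psi$, so
$$\partial_{x'}\psi=(c_1k+c_0)\psi.$$

Expansion at infinity gives $c_1=-i$ if $\psi_1\not\equiv0$, and $c_1=i$ if $\psi_2\not\equiv0$. So one component of $\psi$ vanishes, and (4.2) gives $zL=\pm g'z$. Then $g'=\sqrt Q$ continues meromorphically inside $\mathcal C$. This is impossible, since $Q$ has a simple pole.

**Step 3.** Write $N=I+N_1/k+\dots$ and put
$$q_*=2i(N_1)_{12},\qquad r_*=-2i(N_1)_{21}.$$
For $\Psi=Ne^{-i\vartheta\sigma_3}=ZG$, the matrices $\Psi_{x'}\Psi^{-1}$ and $\Psi_{t'}\Psi^{-1}$ are polynomials. By the usual dressing argument, $\Psi$ satisfies (2.1) and $(q_*,r_*)$ solves (1.2).

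Let $p$ be a polynomial that cancels the poles of $L$. The matrix $pZLZ^{-1}$ is holomorphic inside $\mathcal C$ and continues outside as $-pg'\Psi\sigma_3\Psi^{-1}$. It is therefore a polynomial. It satisfies the Lax equations, and its square is $p^2QI$. So $(q_*,r_*)$ is algebro-geometric with the stated curve.

**Step 4.** We seek the solution of the basic problem in the form
$$T=e^{-\gamma t_n\sigma_3}E\cdot\begin{cases}ZP_n&\text{inside }\mathcal C,\\Ne^{-i(t_ng+\vartheta)\sigma_3}F^{-1}&\text{outside }\mathcal C.\end{cases}$$
On $\mathcal C$ the jump of $E$ is $I+o(1)$, because $G_n\to G$. On the four vertical half-lines it is $I+O(e^{-ct_n|\operatorname{Im}k|})$. Both bounds are uniform on compact subsets of $\mathbb R^2\setminus\mathcal D$.

So $E$ exists for large $n$, and $E_1\to0$. As in Step 3 of Theorem 3.2, $T$ solves the basic problem. Since $g-\theta\to i\gamma$, formula (2.5) gives
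$$q=e^{-2\gamma t_n}(q_*+o(1)),\qquad r=e^{2\gamma t_n}(r_*+o(1)).\qquad∎$$

For (1.3) with $\beta=0$ we have $\mathcal E_+=\{-B_+\pm ia\}$ and $\mathcal E_-=\{B_+\pm i\bar a\}$. This gives item 2 of Proposition 1.1.

**Remark 4.5 (Smooth curves).** Suppose that $R_\pm$ have simple zeros, that the zeros of $Q$ on $\Gamma$ are simple, and that $\mathcal E\cap\Gamma$ consists of poles. Suppose also that adjacent lines are distinct at all other points of $\Gamma$. After a holomorphic change of basis, the local sequences can then be taken to be:

- $e^{it_n\zeta\sigma_3}$ for $m=2$;
- $e^{it_nJ}$ with $J=\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)$ for $m=1$;
- the Airy parametrix for $m=3$.

In the last two cases $L/g'$ is conjugate to $\zeta^{-1/2}J$. So in Step 3 one may take a rational $p$ for which $p^2Q$ is a polynomial with simple zeros. The limits are then the theta-function solutions of the smooth curve $X_\xi$.

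## 5. Concluding remarks

**i) The background in Case I.** Take the whole lattice $Z_+$ and $\tilde\delta=1$ in (3.6). Sets of charge zero are the Frobenius coordinates of partitions $\lambda$, and
$$\tau_0=\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2\Big(\varkappa_+e^{2i\beta x+4i(B_-^2-B_+^2)t}\Big)^{|\lambda|}e^{8i\beta^2t\,c(\lambda)},$$
where $c(\lambda)$ is the sum of the contents. This is the generating function of Hurwitz numbers [21]. It describes the evolution under (1.2) of the pair of exponentials prescribed at $+\infty$.

**ii) Rays that are not covered.** We have not treated the transition zones around the rays of $\Xi$. Nor have we treated rays that violate Assumption N, or shown that they are isolated. If $Q_\xi$ has no pole, then $g=\theta$, and the phase is that of the problem with decaying data [22].

**iii) Singularities.** The limiting solutions may have real poles. We do not claim that the solution stays regular near them.

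## Appendix A. Proof of Proposition 4.1

Let $D_\varrho=\{|k-k_0|<\varrho\}$, and fix $\varrho_0$ with $\mathcal E\subset D_{\varrho_0/2}$. Over the exterior of $D_{\varrho_0/2}$, let $f^0$ be the function on $Y$ that equals $|\operatorname{Im}\theta|$ on the sheet $s_j$ over the $j$-th quadrant and vanishes elsewhere.

**Step 1: a minimizer on a disc.** For $\varrho>2\varrho_0$, consider the $H^1$ functions $f\ge0$ on $Y$ over $D_\varrho$ that have boundary values $f^0$ and at most one nonzero value in almost every fiber. Let $u$ be the sum of $f$ over the fiber. Then $|\nabla u|^2$ is the sum of $|\nabla f|^2$ almost everywhere. The constraint survives almost everywhere convergence, so $\int|\nabla u|^2$ has a minimizer.

Flows of vector fields supported in $D_\varrho\setminus\mathcal E$ lift to $Y$. Stationarity under them says that $Q=-4(\partial u)^2$ is weakly holomorphic there. It is integrable, so its poles on $\mathcal E$ are at most simple. Since $|\nabla u|=|Q|^{1/2}$, the functions $u$ and $f$ are continuous. Where $u>0$, the support of $f$ is a continuous section $s$, and varying $f$ shows that $u$ is harmonic.

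Where $Q\ne0,\infty$, use a primitive $g$ of $\sqrt Q$ as a coordinate. Then $u$ is a function of $\operatorname{Im}g$ alone, with slope $\pm1$ almost everywhere, and it is affine where it is positive. Such a function has at most one zero, so $u=|\operatorname{Im}g-c|$. This is (b).

If $s$ kept its sheet across an arc of $\Gamma$, harmonic replacement on that sheet in a small disc would lower the energy. This proves (c).

**Step 2: bounds independent of $\varrho$.** Outside $D_{\varrho_0}$, put $h=u$ where $s\in\{s_1,s_3\}$ and $h=-u$ elsewhere. Let $\omega=h-\operatorname{Im}\theta$, which vanishes on $\partial D_\varrho$. Comparison with a fixed cutoff of $f^0$ and Green's formula give
$$\int_{D_{\varrho_0}}|\nabla u|^2+\int_{D_\varrho\setminus D_{\varrho_0}}|\nabla\omega|^2\le C+2\Big|\int_{\partial D_{\varrho_0}}\omega\,\partial_r\operatorname{Im}\theta\Big|\le C+C\|\nabla\omega\|_2.$$
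The last inequality holds because $\partial_r\operatorname{Im}\theta$ has mean zero. So the left side is bounded. Hence the functions $Q$ form a normal family, and the functions $u$ and $f$ are locally equicontinuous.

In the middle third of each quadrant, choose a ray on which the boundary value is attained and $\int|\partial_r\omega|^2r\,dr\le C$. Along it,
$$|\omega(r)-\omega(\varrho_0)|\le C\sqrt{\log(r/\varrho_0)},\qquad|\operatorname{Im}\theta|\ge r^2.\tag{A.1}$$

Suppose $u$ were very large on $\partial D_{\varrho_0}$, say with $h>0$. By (A.1), $h>0$ on this circle and on the rays in the first and third quadrants. The section $s$ would then join $s_1\subset Y_+$ to $s_3\subset Y_-$, which is impossible. The case $h<0$ is the same.

So $u$ is locally bounded. Now (A.1) also shows that $s=s_j$ on the $j$-th ray beyond a fixed radius.

**Step 3: the limit.** Let $\varrho\to\infty$ along a sequence for which $Q$, $f$ and the rays converge. In the limit $\nabla\omega\in L^2$ near infinity, so $Q\not\equiv0$, and (b) and (c) persist.

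We have $Q=(\theta'+2i\partial\omega)^2$. Hence the holomorphic function $(Q-\theta'^2)/k$ belongs to $L^2+L^1$ near infinity, and so it is $O(k^{-2})$. This gives (a) and the expansion in (d). The rays identify the four sheets.

**Step 4: uniqueness.** Let $f$ and $\tilde f$ correspond to two solutions of (a)–(d), and let $\mathsf d$ be the sum of $|f-\tilde f|$ over the fiber. By (b) and (c), the value of $\tilde f$ on any local sheet, minus the sum of its other values, is superharmonic. So $\mathsf d$ is subharmonic near points where $u>0=\tilde u$, and symmetrically. Where both are positive, $\mathsf d$ equals $|u-\tilde u|$ or $u+\tilde u$. Where both vanish, $\mathsf d=0$.

Finite sets are removable, so $\mathsf d$ is subharmonic in $\mathbb C$. It is bounded by (d), hence constant. In the first sector this gives $Q=\tilde Q$.

**Step 5: existence of a pole.** If $Q$ has no pole, then $g=\theta+i\gamma$. If $\gamma\ne0$, two opposite sectors are connected in $\{u>0\}$, although their sheets lie in different components of $Y$. So $\gamma=0$, and $\Gamma$ is the cross through $k_0$.

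A small loop around any point with $\operatorname{Re}k>k_0$ then meets $\Gamma$ zero or two times. By (c) it lifts to a closed loop in $Y_+$, so the point is not in $\mathcal E_+$. The argument for $\mathcal E_-$ is the same. ∎

## Appendix B. Proof of Proposition 4.2

Write $t=t_n$. Near a point off $\Gamma$, take $P=e^{itg\sigma_3}(v,v')^{-1}$.

At a point of $\Gamma$, use (4.1) on a small disc $|\zeta|<\rho_0$. On the universal cover of the punctured disc put
$$S_j=\Big\{\frac{2\pi j}m<\arg\zeta<\frac{2\pi(j+1)}m\Big\},\qquad g_j=(-1)^j\zeta^{m/2},\qquad j\in\mathbb Z.$$
Let $\ell_j$ be the continuation of $\ell$ from $S_j$. It is holomorphic in $\zeta^{1/2}$, and $\ell_j\not\equiv\ell_{j+1}$ by (c).

**Step 1: separating the lines.** We find a meromorphic matrix $\mathcal K$, with $\det\mathcal K\not\equiv0$, and $\alpha\in\{0,\frac14\}$, such that consecutive lines $\zeta^{\alpha\sigma_3}\mathcal K\ell_j$ are distinct at $\zeta=0$.

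For $m\ge4$, Assumption N allows $\mathcal K=I$ and $\alpha=0$. For $m\le3$, it implies that all branched lines among the $\ell_j$ belong to the same matrix $\Lambda\in\{\Lambda_+,\Lambda_-\}$. Write $\Lambda^2=RI$. There are two possibilities.

- At least two of $\ell_0,\dots,\ell_{m-1}$ are single-valued. Send two of them to the coordinate axes. A diagonal factor then makes the slope of the third line, if there is one, of order $0$ or $\frac12$. Take $\alpha=0$ or $\frac14$ accordingly.
- At most one of them is single-valued. Let $v$ span it, or let $v$ be a constant vector if there is none. In the basis $(\Lambda v,v)$ the lines are $(1,\pm\sqrt R)$ and $(0,1)$. A diagonal factor replaces $\sqrt R$ by $\zeta^{1/2}$. Take $\alpha=\frac14$.

**Step 2: an approximate parametrix.** For even $m$, let $\mathsf b_0,\mathsf b_1$ be the standard basis and $\mathsf b_{j+2}=-\mathsf b_j$. For odd $m$, let
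$$\mathsf b_j=\sqrt{i/2}\,\big(i^j\zeta^{-m/4},\ i^{-j}\zeta^{m/4}\big)^T.$$
In both cases $\mathsf b_{j+1}=-\mathsf b_{j-1}$, and
$$\det(\mathsf b_j,\mathsf b_{j+1})=1,\qquad\mathsf b_{j+m}(\zeta e^{2\pi i})=\epsilon\,\mathsf b_j(\zeta)\tag{B.1}$$
with a fixed sign $\epsilon$.

Choose $v_j$ spanning $\mathcal K\ell_j$, with $\zeta^{\alpha\sigma_3}v_j$ holomorphic in $\zeta^{1/2}$ and $\det(v_j,v_{j+1})=1$. Then
$$v_{j+m}(\zeta e^{2\pi i})=\epsilon\,e^{(-1)^j\phi}v_j(\zeta)$$
with $\phi$ holomorphic in $\zeta^{1/2}$. Split $\phi=\phi_e+\phi_o$ into even and odd parts, and put
$$\log D=\frac{\phi_o}2-\frac{\phi_e\log\zeta}{2\pi i}\quad(m\text{ even}),\qquad\log D=\frac{\phi_e}2-\frac{\phi_o\log\zeta}{2\pi i}\quad(m\text{ odd}).$$
After replacing $v_j$ by $D^{(-1)^j}v_j$, the vectors $v_j$ also satisfy (B.1).

Let $\chi(\arg\zeta)$ be smooth, equal to $0$ near the first edge of $S_j$ and to $1$ near the second. In the spirit of the $\bar\partial$-method [20], put
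$$A=(\mathsf b_j,\mathsf b_{j+1})\,e^{itg_j\sigma_3}\,\big(v_j,\ \chi v_{j+1}-(1-\chi)v_{j-1}\big)^{-1}\quad\text{on }S_j.$$
Near the common edge of $S_j$ and $S_{j+1}$, both definitions say that $Av_l=e^{itg_l}\mathsf b_l$ for $l=j,j+1$. So $A$ is smooth and single-valued on the punctured disc, and $\det A=1$.

The sequence $A\mathcal K$ is tame with limit
$$g_j'\,(\mathsf b_j,\mathsf b_{j+1})\,\sigma_3\,(\mathsf b_j,\mathsf b_{j+1})^{-1}.$$
This limit is single-valued and grows at most like a power, so it is meromorphic.

**Step 3: correction at the small scale.** We claim that, for some fixed integer $N$,
$$(A\mathcal K)^{-1}=\zeta^{-N}X_n\,(I+o(1))\tag{B.2}$$
locally uniformly in the punctured disc, with $X_n$ holomorphic in the whole disc.

Put $\rho=t^{-2/m}$ and $z=\zeta/\rho$. For even $m$, define $\lambda\in\mathbb R$ by $|D|\asymp|\zeta|^\lambda$. For odd $m$ we have $|D|\asymp1$, and we put $\lambda=m/4$. On $S_j$,
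$$\hat A:=\rho^{\lambda\sigma_3}A\rho^{-\alpha\sigma_3}=|z|^{-\lambda\sigma_3}\,C_1\,e^{i(-1)^jz^{m/2}\sigma_3}\,C_2\,z^{\alpha\sigma_3},$$
where $C_1^{\pm1}$ and $C_2^{\pm1}$ are bounded independently of $t$.

Since $v_{j+1}+v_{j-1}$ is a multiple of $v_j$, only the decaying exponential occurs in $W=\partial_{\bar z}\hat A\,\hat A^{-1}$. Thus, uniformly in $t$,
$$W=O\big(|z|^{2|\lambda|}e^{-c|z|^{m/2}}\big),\qquad|z|\geq1.$$
Restrict $W$ to $z_0<|z|<\rho_0/\rho$, with $z_0$ large and fixed. A Neumann series solves $\bar\partial S=-SW$ with $S(\infty)=I$, $\det S=1$ and $\|S\|\le2$. Since $W$ decays rapidly, $S$ has an expansion in powers of $1/z$ to all orders, uniformly in $t$.

The matrices $S\hat A$ are holomorphic and locally bounded in $|z|>z_0$, so they converge along a subsequence. By Birkhoff's theorem, the limit on $|z|=2z_0$ is a product $K_-K_+$. Here $K_+^{\pm1}$ are holomorphic inside the circle, and $K_-^{\pm1}$ are holomorphic outside it and are $O(z^\kappa)$ for some $\kappa$.

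The matrix $K_-^{-1}S\hat AK_+^{-1}$ is $I+o(1)$ on the circle. It therefore factors in the same way as $C_-C_+$, with $C_\pm=I+o(1)$. Put
$$H=(K_-C_-)^{-1}S.$$
Then $\hat P=H\hat A$ equals $C_+K_+$ on the circle, so it continues to a holomorphic invertible matrix on $|z|<\rho_0/\rho$.

We have $H^{\pm1}=O(z^\kappa)$ and $H=H_N+O(z^{-N-1})$, where $H_N$ is a Laurent polynomial with no powers below $z^{-N}$. On compact subsets of the punctured $\zeta$-disc, therefore,
$$A^{-1}=\rho^{-\alpha\sigma_3}\hat P^{-1}H_N\,\rho^{\lambda\sigma_3}\,\big(I+O(\rho^{N+1-\kappa-2|\lambda|})\big).$$
Take $N>\kappa+2|\lambda|$, multiply by $\mathcal K^{-1}$ on the left, and enlarge $N$ to absorb its pole. This proves (B.2).

**Step 4: removing the zeros.** Shrink the disc slightly. By (B.2) and Rouché's theorem, $\det X_n$ has a fixed number of zeros in it, and they tend to $0$.

Let $\zeta_1$ be such a zero, and let $\pi$ be the orthogonal projection onto a vector in $\ker X_n(\zeta_1)$. Then $X_n$ is divisible on the right by $I-\pi+(\zeta-\zeta_1)\pi$. Repeating this, we get $X_n=P_n^{-1}\Pi_n$, where $P_n$ is holomorphic and invertible and $\Pi_n$ is a product of a fixed number of such factors.

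Along a subsequence, $\Pi_n$ converges to a polynomial $\Pi$ whose determinant is a power of $\zeta$. By (B.2),
$$P_n=\zeta^{-N}\,\Pi\,(I+o(1))\,A\mathcal K.$$
So $P_n$ is tame. Its limit is the conjugate by $\Pi$ of the limit found in Step 2, and hence is meromorphic. ∎

## References

1. M. J. Ablowitz, X.-D. Luo, Z. H. Musslimani, J. Math. Phys. 59 (2018), 011501.
2. M. J. Ablowitz, Z. H. Musslimani, *Integrable nonlocal nonlinear Schrödinger equation*, Phys. Rev. Lett. 110 (2013), 064105.
3. Á. Bényi, K. Okoudjou, *Local well-posedness of nonlinear dispersive equations on modulation spaces*, Bull. Lond. Math. Soc. 41 (2009).
4. M. Bertola, *Boutroux curves with external field*, Anal. Math. Phys. 1 (2011).
5. M. Bertola, A. Tovbis, *Dirichlet energy and focusing NLS condensates of minimal intensity*, arXiv:2412.19373.
6. D. Bilman, P. D. Miller, *A robust inverse scattering transform for the focusing nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 72 (2019).
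7. A. Boutet de Monvel, J. Lenells, D. Shepelsky, *The focusing NLS equation with step-like oscillating background*, arXiv:2003.08862 and arXiv:2005.02822.
8. A. Boutet de Monvel, Ya. Rybalko, D. Shepelsky, arXiv:2202.13327.
9. R. Buckingham, S. Venakides, *Long-time asymptotics of the nonlinear Schrödinger equation shock problem*, Comm. Pure Appl. Math. 60 (2007).
10. P. Deift, S. Venakides, X. Zhou, *The collisionless shock region for the long-time behavior of solutions of the KdV equation*, Comm. Pure Appl. Math. 47 (1994).
11. P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math. 137 (1993).
12. M. G. Gasymov, *Spectral analysis of a class of second-order non-self-adjoint differential operators*, Funct. Anal. Appl. 14 (1980).
13. T. Grava, R. Jenkins, X. Zhang, Z. Zhang, arXiv:2603.02855.
14. S. Gupta, M. Wolf, *Quadratic differentials, half-plane structures, and harmonic maps to trees*, Geom. Funct. Anal. 26 (2016).
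15. A. R. Its, Soviet Math. Dokl. 24 (1981), 452–456.
16. R. Jenkins, *Regularization of a sharp shock by the defocusing nonlinear Schrödinger equation*, Nonlinearity 28 (2015).
17. M. Jimbo, T. Miwa, *Solitons and infinite dimensional Lie algebras*, Publ. RIMS 19 (1983).
18. R. Ma, E. Fan, arXiv:2604.19506.
19. S. Masaki, J. Segata, K. Uriya, arXiv:2612.12237.
20. K. T.-R. McLaughlin, P. D. Miller, Int. Math. Res. Pap. (2006), 48673.
21. A. Okounkov, *Toda equations for Hurwitz numbers*, Math. Res. Lett. 7 (2000).
22. Ya. Rybalko, D. Shepelsky, J. Math. Phys. 60 (2019), 031504; arXiv:1710.07961.
23. Ya. Rybalko, D. Shepelsky, arXiv:1906.08489 and arXiv:1908.06415.
24. Ya. Rybalko, D. Shepelsky, arXiv:2106.10960.
25. Ya. Rybalko, D. Shepelsky, *Global conservative solutions of the nonlocal NLS equation beyond blow-up*, arXiv:2209.11261.
26. Ya. Rybalko, D. Shepelsky, S.-F. Tian, *The integrable nonlocal nonlinear Schrödinger equation with oscillatory boundary conditions: long-time asymptotics*, arXiv:2502.03027.
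27. G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985).
28. H. Stahl, *Extremal domains associated with an analytic function I, II*, Complex Variables 4 (1985).
29. M. Wolf, *On realizing measured foliations via quadratic differentials of harmonic maps to ℝ-trees*, J. Anal. Math. 68 (1996).
30. X. Zhou, *Direct and inverse scattering transforms with arbitrary spectral singularities*, Comm. Pure Appl. Math. 42 (1989).
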